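# Uniqueness in nonlocal diffuse optical tomography with discontinuous anisotropic coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $(-\operatorname{div}\sigma\nabla)^su+qu=0$ in a bounded open set $\Omega\subset\mathbb R^n$, $n\ge2$. We prove that the Dirichlet-to-Neumann map on one arbitrary exterior open set determines $s$, $\Omega$, $q$, and $\sigma$ on all of $\mathbb R^n$, if $\sigma$ is piecewise Lipschitz with unknown interfaces. Matrix coefficients are determined up to the natural change of variables. In the plane the same holds for all bounded measurable coefficients that are Euclidean on a connected exterior region. In every dimension, and with no regularity assumption, the data determine the heat kernel on the measurement set.

## 1. Introduction

### 1.1. Setting

Let $n\ge2$. A *medium* $(A,\rho)$ consists of a measurable real symmetric matrix field $A$ and a measurable function $\rho$ on $\mathbb R^n$, with $\kappa^{-1}I\le A\le\kappa I$ and $\kappa^{-1}\le\rho\le\kappa$ for some $\kappa$. Let $L=-\rho^{-1}\operatorname{div}A\nabla$ be the self-adjoint operator on $L^2(\rho\,dx)$ associated with the form $\mathcal E(u,v)=\int A\nabla u\cdot\nabla v\,dx$ on $H^1(\mathbb R^n)$. Optical tomography is the *scalar case* $A=\sigma I$, $\rho=1$. Laplace–Beltrami operators are also included.

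We use the bilinear pairing $(u,v)=\int uv\rho\,dx$, for which all functions of $L$ are symmetric. Functions in $L^2(U)$ are extended by zero, and $\widetilde H^s(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^n)$.

Let $0<s<1$, let $\Omega$ be a bounded open set equal to the interior of its closure, and let $q\in L^{n/2s}(\Omega;\mathbb C)$. By interpolation, $D(L^{s/2})=H^s(\mathbb R^n)$. Put
$$\mathcal E^s(u,v)=(L^{s/2}u,L^{s/2}v),\qquad \mathcal B(u,v)=\mathcal E^s(u,v)+\int_\Omega quv\rho\,dx .$$
By the Sobolev and Rellich theorems, $\mathcal B:\widetilde H^s(\Omega)\to\widetilde H^s(\Omega)^*$ is Fredholm of index zero. We call $(s,A,\rho,\Omega,q)$ a *configuration* if this map is invertible, that is, if $0$ is not a Dirichlet eigenvalue. This is automatic when $q\ge0$.

Let $W$ be a nonempty open set disjoint from $\Omega$. For $f\in C_c^\infty(W)$, let $u_f\in f+\widetilde H^s(\Omega)$ solve $\mathcal B(u_f,\psi)=0$ for all $\psi\in\widetilde H^s(\Omega)$. The Dirichlet-to-Neumann (DN) map on $W$ is
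$$\Lambda(f,g)=\mathcal E^s(u_f,g),\qquad f,g\in C_c^\infty(W).$$

### 1.2. Previous results

Lin and Zimmermann [LZ] asked whether $\Lambda$ determines both $\sigma$ and $q$. They considered smooth scalar $\sigma_j$ equal to $1$ outside $\Omega$, and continuous $q_j\ge0$. They proved that if $\sigma_1=\sigma_2$ near $\partial\Omega$, then equal data give $q_1=q_2$ near $\partial\Omega$. They obtained global uniqueness when, in addition, one of the two potentials vanishes.

When the smooth leading coefficient is known, $q$ is determined [GSU, GLX]. When $q=0$, the problem reduces to the local Calderón problem [CGRU]. Also for $q=0$, a smooth metric that is known in the exterior and Euclidean near infinity is determined up to a diffeomorphism [FGKRSU], by a development of the method of [FGKU].

The strongest simultaneous result I know is due to Feizmohammadi, Krupchyk and Uhlmann [FKU2]. They recover a smooth metric and a smooth potential on a closed manifold, removing the geometric hypotheses of [FKU1]. They also announce a paper on Euclidean exterior data. I have not seen that paper, and I claim no priority for smooth coefficients with known exterior. The results of [Z, UZ] concern a different operator, with kernel $\sqrt{\gamma(x)\gamma(y)}\,|x-y|^{-n-2s}$.

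The anisotropic results above rest on Gel'fand's problem of recovering a metric from local spectral data. It has been solved for smooth metrics [BK, HLOS], for $C^2_*$ metrics [AKKLT], for a class of piecewise smooth polyhedra [KK], and for Lipschitz metrics with a synthetic lower Ricci bound [HL].

### 1.3. New results

Call a medium *piecewise Lipschitz* if there is a closed set $S$ with $\mathcal H^{n-1}(S)=0$ such that $\mathbb R^n\setminus S$ is covered by *charts* of the following kind. In suitable Cartesian coordinates $x=(\hat x,x_n)$, a chart is a set
$$V=\{|\hat x|<r,\ |x_n-\gamma(\hat x)|<r\},\qquad \gamma\text{ Lipschitz},$$
such that $A$ and $\rho$ are Lipschitz on each side $V^\pm=V\cap\{\pm(x_n-\gamma(\hat x))>0\}$. Examples are Lipschitz media, media with Lipschitz inclusions, and media that are Lipschitz on the cells of a polyhedral partition. Two such media need not have the same interfaces.

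When two configurations are compared, we assume that $W$ is disjoint from $\Omega_1\cup\Omega_2$ and that $\rho_1=\rho_2$ on $W$. The second condition is vacuous for $L=-\operatorname{div}A\nabla$.

**Theorem 1.** *For two configurations with piecewise Lipschitz media, $\Lambda_1=\Lambda_2$ on $W$ if and only if $s_1=s_2$ and there is a bi-Lipschitz homeomorphism $\Phi$ of $\mathbb R^n$, equal to the identity on $W$, such that*
$$A_2\circ\Phi=\frac{D\Phi\,A_1D\Phi^{\top}}{|\det D\Phi|},\qquad \rho_2\circ\Phi=\frac{\rho_1}{|\det D\Phi|},\tag{1.1}$$
$$\Omega_2=\Phi(\Omega_1),\qquad q_2\circ\Phi=q_1 .\tag{1.2}$$
*In the scalar case $\Phi$ is the identity, so $(s_1,\sigma_1,\Omega_1,q_1)=(s_2,\sigma_2,\Omega_2,q_2)$.*

This answers the question of [LZ] without either of their extra hypotheses. The coefficient may be anisotropic and discontinuous, and it need not be known outside $\Omega$ or be Euclidean at infinity.

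Write $v_1\sim v_2$ on $U$ if $F(L_1)v_1=F(L_2)v_2$ on $U$ for every bounded Borel function $F$. Equality of the heat kernels on $W\times W$ is equivalent to
$$\phi\sim\phi\ \text{ on }W\quad\text{for all }\phi\in L^2(W).\tag{H}$$
The proof of Theorem 1 has two parts.

**Theorem 2.** *For two arbitrary configurations, $\Lambda_1=\Lambda_2$ on $W$ implies $s_1=s_2$, $A_1=A_2$ on $W$, and (H).*

**Theorem 3.** *If two piecewise Lipschitz media satisfy $\rho_1=\rho_2$ on $W$ and (H), then (1.1) holds for a bi-Lipschitz homeomorphism $\Phi$ equal to the identity on $W$.*

Theorem 3 needs no curvature bound. When the exterior is Euclidean we can go below Lipschitz regularity.

**Theorem 4.** *Take two arbitrary configurations with $\Lambda_1=\Lambda_2$ on $W$. Suppose both media equal $(I,1)$ on a connected open set $O\supset W$ with bounded complement. Let $B$ be an open ball containing $\mathbb R^n\setminus O$.*

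*(a) For every $z\ge0$, the local DN maps $N_j(z)$ of $-\operatorname{div}A_j\nabla+z\rho_j$ in $B$ coincide.*

*(b) If $n=2$, the conclusion of Theorem 1 holds with no regularity assumption.*

*(c) In the scalar case with $n\ge3$ and $\sigma_j\in W^{1,n}_{\rm loc}$, the two configurations coincide.*

For $n\ge5$, part (c) uses the preprint [CJLT1]. Part (a) and the preprint [CJLT2, Theorem 1.4] also give $\sigma_1=\sigma_2$ for scalar $\sigma_j\in W^{1,2}_{\rm loc}$.

I do not settle uniqueness for merely bounded coefficients when $n\ge3$. In those dimensions there are Hölder continuous media with compactly supported eigenfunctions [Fi], and nonuniqueness has been announced for the local problem with bounded scalar coefficients in $\mathbb R^3$ [Op].

**Methods and credit.** Applying a comparison principle twice, with a transposition in between, is the strategy of [FKU2]. We replace its smooth heat-semigroup argument by a one-variable lemma on cosine transforms. The link between antilocality and finite propagation speed goes back at least to Masuda [Ma]. Theorem 3 uses Belishev's boundary control idea and Tataru's theorem [Ta]. Geodesics can branch in our media, so we replace the usual geodesic arguments by a rigidity theorem for equidistant partitions.

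## 2. Distance and finite propagation speed

Fix a medium and put $a=A/\rho$. Call a real Lipschitz function $\psi$ *admissible* if $a\nabla\psi\cdot\nabla\psi\le1$ a.e. Define
$$d(x,y)=\sup_{\psi\ \rm admissible}\big(\psi(x)-\psi(y)\big),\qquad d_E(x)=\inf_{y\in E}d(x,y).$$
Then $\kappa^{-1}|x-y|\le d(x,y)\le\kappa|x-y|$. Admissibility is preserved by maxima, minima and locally uniform limits, so $d_E$ is admissible for every nonempty $E$.

If $m^{-2}I\le a\le m^2I$ on the Euclidean ball $B(x,r)$, then
$$\begin{aligned}d(x,y)&\ge m^{-1}\min(|x-y|,r)+\kappa^{-1}(|x-y|-r)_+&&\text{for all }y,\\ d(x,y)&\le m|x-y|&&\text{for }|x-y|\le r.\end{aligned}\tag{2.1}$$
Indeed, the first right side is an admissible function of $y$, and admissible functions are $m$-Lipschitz on the ball.

**Lemma 2.1.** *(i) If $U$ is open and $u\in L^2(U)$, then $\cos(t\sqrt L)u=0$ on $\{d_U>|t|\}$.*

*(ii) If two media agree on $W$ and $\phi\in C_c^\infty(W)$, then for small $|t|$ the functions $\cos(t\sqrt{L_j})\phi$ coincide, belong to $H^1$, and have compact support in $W$.*

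*Proof.* (i) We may assume $u\in C_c^\infty(U)$ and $t\ge0$. Put $w=\cos(t\sqrt L)u$, $\psi=\min(d_U,R)$ and $e=\rho|w_t|^2+A\nabla w\cdot\nabla\bar w$. For $k>0$,
$$\frac{d}{dt}\int \exp(k(\psi-t))\,e\,dx=-k\int \exp(k(\psi-t))\big(e+2\operatorname{Re}\bar w_tA\nabla w\cdot\nabla\psi\big)dx\le0 .$$
This computation is valid for data in $D(L)$, and the monotonicity extends to $H^1$ data by density. The integral at $t=0$ does not depend on $k$. Letting $k\to\infty$ gives $w_t=0$ on $\{\psi>t\}$. Integrate in $t$ and let $R\to\infty$.

(ii) By (i), the first wave stays in a compact subset of $W$ for small times. It is then a finite-energy solution for the second medium too, and such solutions are unique. ∎

We also use the identity
$$\lambda^s=c_s\int_0^\infty\big(1-\cos(r\sqrt\lambda)\big)r^{-1-2s}\,dr,\qquad\lambda\ge0,\quad c_s>0.\tag{2.2}$$

## 3. Removing the potential

In this section the media are arbitrary.

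### 3.1. The order and the coefficient on $W$

**Lemma 3.1.** *Let $x_0\in W$ be a Lebesgue point of $A$ and $\rho$. For real $f\in C_c^\infty(\mathbb R^n)$ put $f_\varepsilon(x)=f((x-x_0)/\varepsilon)$. Then*
$$\lim_{\varepsilon\to0}\varepsilon^{2s-n}\Lambda(f_\varepsilon,f_\varepsilon)=(2\pi)^{-n}\rho(x_0)^{1-s}\int(A(x_0)\xi\cdot\xi)^s|\hat f(\xi)|^2d\xi .$$

*Proof.* By (2.2) and Lemma 2.1(i), $|\mathcal E^s(v,f_\varepsilon)|\le C\|v\|_{2}\|f_\varepsilon\|_{2}$ for $v\in\widetilde H^s(\Omega)$ and small $\varepsilon$. Invertibility of $\mathcal B$ then gives $\|u_{f_\varepsilon}-f_\varepsilon\|_{H^s}\le C\|f_\varepsilon\|_2$. Hence
$$\Lambda(f_\varepsilon,f_\varepsilon)=\mathcal E^s(f_\varepsilon,f_\varepsilon)+O(\varepsilon^n).$$

Let $L_\varepsilon$ belong to the medium $(A_\varepsilon,\rho_\varepsilon)(x)=(A,\rho)(x_0+\varepsilon x)$, for $\varepsilon\ge0$. Put $w_\varepsilon=z(L_\varepsilon+z)^{-1}f$. By scaling and the spectral theorem,
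$$\varepsilon^{2s-n}\mathcal E^s(f_\varepsilon,f_\varepsilon)=\frac{\sin\pi s}{\pi}\int_0^\infty z^{s-1}\Big(\int(f-w_\varepsilon)f\rho_\varepsilon\,dx\Big)dz .$$
The inner integral is $O(\min(1,1/z))$, uniformly in $\varepsilon$. Subtracting the equations for $w_\varepsilon$ and $w_0$ gives
$$\|w_\varepsilon-w_0\|_{H^1}\le C_z\big(\|(A_\varepsilon-A_0)\nabla w_0\|_2+\|(\rho_\varepsilon-\rho_0)(w_0-f)\|_2\big)\to0,$$
since the coefficients are bounded and converge locally in measure. By dominated convergence the limit is the form of $L_0^s$, which is the stated integral. ∎

The limit is finite and positive for $f\ne0$. Thus $\Lambda_1=\Lambda_2$ implies $s_1=s_2=:s$. By polarization the Fourier multipliers $(A_j(x_0)\xi\cdot\xi)^s$ agree, so $A_1=A_2$ a.e. on $W$.

### 3.2. A comparison principle with sources

**Lemma 3.2.** *Let $\mu,\nu$ be finite complex measures on $[0,\infty)$, with $\int\lambda^sd|\mu|<\infty$ and $\nu$ compactly supported. Suppose that for $|t|<t_0$,*
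$$\int\cos(t\sqrt\lambda)\,d\mu=0,\qquad\int\lambda^s\cos(t\sqrt\lambda)\,d\mu=\int\cos(t\sqrt\lambda)\,d\nu .$$
*Then $\mu=\nu=0$.*

*Proof.* Put $\alpha(t)=\int\cos(t\sqrt\lambda)d\mu$ and $\beta(z)=\int\cos(z\sqrt\lambda)d\nu$. The function $\alpha$ is bounded, continuous and even. The function $\beta$ is entire and bounded on horizontal strips. Define
$$G(z)=\int_{t_0}^\infty\alpha(r)(r-z)^{-1-2s}dr .$$
It is holomorphic off $[t_0,\infty)$ and satisfies
$$|G(z)|\le C\operatorname{dist}(z,[t_0,\infty))^{-2s}.\tag{3.1}$$
For real $|t|<t_0$, (2.2) and Fubini's theorem give
$$\beta(t)=\frac{c_s}2\int_0^\infty\frac{2\alpha(t)-\alpha(t+r)-\alpha(t-r)}{r^{1+2s}}\,dr=-\frac{c_s}2\big(G(t)+G(-t)\big).$$
This identity extends to the plane slit along $\pm[t_0,\infty)$. By (3.1), $|\beta(z)|\le C|\operatorname{Im}z|^{-2s}$. So $\beta$ is bounded on $\mathbb C$, and Liouville's theorem gives $\beta=0$. Thus $\nu=0$.

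Now $G(z)=-G(-z)$, so $G$ extends to an odd entire function. By (3.1) it is bounded for $\operatorname{Re}z\le0$, hence everywhere, and so $G=0$. Its derivatives at $0$ give $\int_{t_0}^\infty\alpha(r)r^{-1-2s-k}dr=0$ for all integers $k\ge0$. The Weierstrass theorem in the variable $1/r$ gives $\alpha=0$ on $[t_0,\infty)$. Hence $\alpha\equiv0$ and $\mu=0$. ∎

**Lemma 3.3.** *Let two media agree on $W$. Let $v_j\in H^s(\mathbb R^n)$ with $v_1=v_2$ on $W$, and let $h_j\in L^2$ have bounded spectral support for $L_j$. Suppose*
$$\mathcal E_1^s(v_1,g)-\mathcal E_2^s(v_2,g)=(h_1,g)_1-(h_2,g)_2\qquad\text{for all }g\in C_c^\infty(W).$$
*Then $v_1\sim v_2$ and $h_1\sim h_2$ on $W$.*

*Proof.* The identity extends to $g\in H^1$ with compact support in $W$. Fix $\phi\in C_c^\infty(W)$ and define, for Borel sets $J\subset[0,\infty)$,
$$\mu(J)=(1_J(L_1)v_1,\phi)_1-(1_J(L_2)v_2,\phi)_2 .$$
Define $\nu$ in the same way with $h_j$ in place of $v_j$. We have $\int\lambda^sd|\mu|<\infty$ because $v_j,\phi\in D(L_j^{s/2})$.

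For small $|t|$, take $g=\cos(t\sqrt{L_1})\phi=\cos(t\sqrt{L_2})\phi$, using Lemma 2.1(ii). The equality $(v_1,g)_1=(v_2,g)_2$ and the assumed identity are the two hypotheses of Lemma 3.2. So $\mu=\nu=0$ for every $\phi$. ∎

### 3.3. Proof of Theorem 2

We know that $s_1=s_2$ and that the media agree on $W$. Lemma 3.3 with $h_j=0$ gives
$$u_f^1\sim u_f^2\ \text{ on }W\qquad\text{for all }f\in C_c^\infty(W).\tag{3.2}$$
Fix $\phi\in L^2(W)$ and a bounded Borel set $J$. Put $h_j=1_J(L_j)\phi$, and let $v_j\in\widetilde H^s(\Omega_j)$ solve $\mathcal B_j(v_j,\psi)=(h_j,\psi)_j$ for all $\psi\in\widetilde H^s(\Omega_j)$. Since $\mathcal B_j(v_j,u_f^j)=0$,
$$(\phi,1_J(L_j)u^j_f)_j=(h_j,f)_j+\mathcal B_j(v_j,u_f^j-f)=(h_j,f)_j-\mathcal E_j^s(v_j,f).$$
By (3.2) the left side does not depend on $j$. Also $v_1=v_2=0$ on $W$. Lemma 3.3 therefore applies again and gives $h_1=h_2$ on $W$. Since $J$ is arbitrary, (H) follows. ∎

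### 3.4. Recovering the domain and the potential

Call $W$ *cyclic* for $L$ if the functions $F(L)\phi$, with $F$ bounded and $\phi\in L^2(W)$, span a dense subspace. Suppose $W$ is cyclic for both operators, $\rho_1=\rho_2$ on $W$, and (H) holds. By (H), the assignment $F(L_1)\phi\mapsto F(L_2)\phi$ preserves inner products. It therefore defines a unitary map
$$T:L^2(\rho_1dx)\to L^2(\rho_2dx),\qquad TL_1=L_2T,\qquad T\phi=\phi\ \text{ for }\phi\in L^2(W).\tag{3.3}$$

**Proposition 3.4.** *Let $\Lambda_1=\Lambda_2$ on $W$, and let $W$ be cyclic for both operators. If $Tu=u\circ\Phi^{-1}$ for a bi-Lipschitz homeomorphism $\Phi$, then (1.2) holds.*

*Proof.* We first show, following [GSU], that the functions $u_f-f$ are dense in $\widetilde H^s(\Omega)$ for each configuration. Any functional annihilating them has the form $\mathcal B(v,\cdot)$ with $v\in\widetilde H^s(\Omega)$. Then
$$\mathcal E^s(v,f)=-\mathcal B(v,u_f-f)=0\qquad\text{for all }f\in C_c^\infty(W).$$
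Lemma 3.3, applied to $v$ and $0$ in the same medium, gives $F(L)v=0$ on $W$ for all $F$. Cyclicity gives $v=0$.

By (3.2) and cyclicity, $Tu_f^1=u_f^2$. Since $T$ is an isomorphism of $H^s$, density gives $T\widetilde H^s(\Omega_1)=\widetilde H^s(\Omega_2)$. Comparing supports, $\Phi(\overline{\Omega_1})=\overline{\Omega_2}$, and so $\Phi(\Omega_1)=\Omega_2$. For $\psi\in\widetilde H^s(\Omega_1)$,
$$0=\mathcal B_1(u_f^1,\psi)-\mathcal B_2(Tu_f^1,T\psi)=\int_{\Omega_1}(q_1-q_2\circ\Phi)(u_f^1-f)\psi\rho_1\,dx .$$
Density now gives $q_1=q_2\circ\Phi$. ∎

## 4. Sharp unique continuation across interfaces

A *wave* is an $H^1_{\rm loc}$ weak solution of $\rho w_{tt}=\operatorname{div}A\nabla w$. We use the following form of Tataru's theorem. The Appendix proves it at the stated regularity.

**Theorem T.** *Let $A,\rho$ be Lipschitz near $x_0$, and let $w$ be a wave near $(t_0,x_0)\in\operatorname{supp}w$. Let $\Psi$ be smooth and real. If $\Psi|_{\operatorname{supp}w}$ has a local maximum at $(t_0,x_0)$, then $a\nabla_x\Psi\cdot\nabla_x\Psi=\Psi_t^2$ at that point.*

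For a wave on $(-R,R)\times D$, with $D$ open, define
$$\tau(x)=\min\big(R,\ \inf\{|t|:(t,x)\in\operatorname{supp}w\}\big).$$
This function is lower semicontinuous.

**Lemma 4.1.** *If the medium is locally Lipschitz on $D$, then $\tau$ is locally Lipschitz on $D$ and $a\nabla\tau\cdot\nabla\tau\le1$ a.e.*

*Proof.* Put $\tau_\varepsilon=(\tau^2+\varepsilon^2)^{1/2}$. Suppose a smooth function $\theta$ touches $\tau_\varepsilon$ from below at $x_0$. We claim that
$$a\nabla\theta\cdot\nabla\theta\le1\quad\text{at }x_0.\tag{4.1}$$
If $\tau(x_0)=R$, then $\theta$ has a local maximum at $x_0$ and the claim is clear. Otherwise choose $(t_0,x_0)\in\operatorname{supp}w$ with $|t_0|=\tau(x_0)$, and apply Theorem T to $\Psi=\theta(x)-(t^2+\varepsilon^2)^{1/2}$.

Let $a_0$ be a constant positive matrix with $a_0<a$ on a ball $B\subset D$, and put $|x|_0=(a_0^{-1}x\cdot x)^{1/2}$. Take $y$ and $r$ with $\{|x-y|_0\le r\}\subset B$. Choose a smooth function $\eta$ on $[0,r)$ such that $\eta(\ell)=\ell$ for $\ell\le r/2$, $\eta'\ge1$, and $\eta(\ell)\to\infty$ as $\ell\to r$.

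The function $\tau_\varepsilon(x)+\eta(|x-y|_0)$ attains its minimum. By (4.1), it can do so only at $y$. Hence
$$\tau_\varepsilon(y)\le\tau_\varepsilon(x)+|x-y|_0\qquad\text{for }|x-y|_0\le r/2 .$$
Letting $\varepsilon\to0$ and subdividing segments shows that $\tau$ is $1$-Lipschitz on $B$ for $|\cdot|_0$. At a point $x$ where $\tau$ is differentiable, shrink $B$ and let $a_0\to a(x)$. ∎

**Proposition 4.2.** *Let the medium be piecewise Lipschitz and let $U$ be nonempty and open. A wave on $(-R,R)\times\mathbb R^n$ that vanishes on $(-R,R)\times U$ vanishes on $\{|t|+d_U(x)<R\}$. Moreover,*
$$\overline{\operatorname{span}}\{\cos(t\sqrt L)\phi:\ \phi\in L^2(U),\ |t|<R\}=L^2(\{d_U<R\}).\tag{4.2}$$
*In particular, $U$ is cyclic.*

*Proof.* Let $V$ be a chart. By Lemma 4.1, $\tau$ is Lipschitz on each of $V^\pm$. So it has one-sided limits $\tau^\pm(x_0)\ge\tau(x_0)$ at each point $x_0$ of the interface.

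Suppose $0<R'<\tau^-(x_0)$. For a small ball $B$ centred at $x_0$, the wave vanishes on $(-R',R')\times(B\cap V^-)$. It therefore remains a wave on $(-R',R')\times B$ if we replace the coefficients on $B\cap V^-$ by Lipschitz extensions of those on $V^+$. (This device is used for Maxwell's equations in [BCT].) By Lemma 4.1, $\min(\tau,R')$ is continuous on $B$, so $\tau(x_0)\ge R'$.

The same argument applies from the other side. Thus $\tau$ is continuous across the interface, and hence Lipschitz on $V$. So $\tau$ is locally Lipschitz off $S$, with $a\nabla\tau\cdot\nabla\tau\le1$ a.e.

Every projection of $S$ to a hyperplane is a null set. Hence every segment has arbitrarily small translates that miss $S$. It follows that $\mathbb R^n\setminus S$ is connected, and that $\tau|_{\mathbb R^n\setminus S}$ is $\kappa$-Lipschitz and extends to an admissible function. Since $\tau=R$ on $U$, we get $\tau\ge R-d_U$ off $S$. This proves the first assertion.

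In (4.2), the inclusion $\subset$ is Lemma 2.1. If $u\in L^2$ annihilates the left side, then the wave $w(t)=\int_0^t\cos(r\sqrt L)u\,dr$ vanishes on $(-R,R)\times U$. Hence $u=w_t(0)$ vanishes on $\{d_U<R\}$. ∎

## 5. Equidistant partitions

A partition of $\mathbb R^n$ into nonempty compact *classes* is *equidistant* if $d_Q$ is constant on $Q'$ for any two classes $Q,Q'$.

**Proposition 5.1.** *Let the medium be piecewise Lipschitz. If, in an equidistant partition, every point of some nonempty open set forms a class by itself, then all classes are singletons.*

*Proof.* Let $Q_x$ be the class of $x$, and put
$$\delta(x)=\max_{x'\in Q_x}|x-x'|,\qquad K=\{\delta=0\}.$$
Then
$$d(x',y)=d(x,y)\qquad\text{for }x'\in Q_x,\ y\in K.\tag{5.1}$$
In particular $\delta(x)\le(1+\kappa^2)\operatorname{dist}(x,K)$, so $K$ is closed. We may use affine changes of coordinates, since they alter $\delta$ and $\kappa$ only by bounded factors.

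**Step 1.** *Let $m=1.01$. If $m^{-2}I\le a\le m^2I$ and $\delta\le r/100$ on $B(c,r)$, then $B(c,r/4)\subset K$.*

Let $x\in B(c,r/2)$ with $h:=\delta(x)>0$. Choose $x'\in Q_x$ with $x-x'=he$ and $|e|=1$, and put $y=x+2he$. We show that $\delta(y)\ge2h$.

Choose $z\in Q_y$ with $d(x',z)=d_{Q_y}(x')=d_{Q_y}(x)$. Then $d(x',z)\le d(x,y)\le2mh$. By (2.1), $|x'-z|\le3h$, and so $|x-z|\le4h$. Also $d(x',z)\le d(x,z)$, so (2.1) gives $|x'-z|\le m^2|x-z|$. Therefore
$$2h\,e\cdot(z-x)+h^2=|x'-z|^2-|x-z|^2\le16(m^4-1)h^2\le h^2 .$$
Thus $e\cdot(z-x)\le0$, and $\delta(y)\ge e\cdot(y-z)\ge2h$.

Suppose $\delta(x_0)>0$ for some $x_0\in B(c,r/4)$. Iteration gives points with $|x_{k+1}-x_k|=2\delta(x_k)\le\delta(x_{k+1})$. They all stay in $B(c,r/2)$, because $|x_{k+1}-x_0|\le4\delta(x_k)\le r/25$. But $\delta(x_k)\ge2^k\delta(x_0)$ is unbounded, a contradiction.

**Step 2.** *Let a Lipschitz graph have a tangent plane at a point $x_0$. Suppose that near $x_0$ one side of the graph lies in $K$, and that $a$ has a limit at $x_0$ from the other side. Then $\delta(x)=o(|x-x_0|)$ as $x\to x_0$.*

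Normalize so that $x_0=0$, the limit is $I$, the tangent plane is $\{x_n=0\}$, and the side contained in $K$ is the lower one. Take $x_k\to0$ with $r_k=|x_k|>0$, and take $x_k'\in Q_{x_k}$. Since $0\in K$, (5.1) gives $|x_k'|\le\kappa^2r_k$.

Along a subsequence, $x_k/r_k\to p$, $x_k'/r_k\to p'$, and the metrics $r_k^{-1}d(r_k\cdot,r_k\cdot)$ converge locally uniformly to a metric $d_\infty$. By (5.1),
$$d_\infty(p,\cdot)=d_\infty(p',\cdot)\quad\text{on }H=\{y_n\le0\}.$$
If $p_n>0$, passing to the limit in (2.1) gives
$$d_\infty(p,y)\ge p_n+\kappa^{-1}(|p-y|-p_n)\qquad\text{for }y\in H,$$
with equality at $y=(\hat p,0)$. Hence, for every $p\in\mathbb R^n$, the function $d_\infty(p,\cdot)|_H$ has minimum $(p_n)_+$, attained only at the Euclidean projection of $p$ onto $H$. So this function determines $p$, and $p=p'$. This proves Step 2.

**Step 3.** *If $a$ is continuous on a connected open set $D$ that meets the interior $K^\circ$ of $K$, then $D\subset K$.*

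Otherwise $D$ contains a boundary point of $K^\circ$. Choose $y\in K^\circ$ close to it, and let $x_0$ be a point of $\mathbb R^n\setminus K^\circ$ nearest to $y$. Then $x_0\in D$, and Step 2 applies at $x_0$ to the sphere $\partial B(y,|x_0-y|)$. Normalize $a(x_0)=I$ and apply Step 1 to a small ball centred at $x_0$. This gives $x_0\in K^\circ$, a contradiction.

**Step 4.** Let $V$ be a chart that meets $K^\circ$. By Step 3, one of its sides lies in $K$, say $V^-$. By Rademacher's theorem the interface has a tangent plane at some point. Normalize there as in Step 2.

For small $r$, the ball $B(2re_n,r)$ lies in $V^+$ and satisfies the hypotheses of Step 1. So $V^+$ meets $K^\circ$, and Step 3 gives $V\subset K$. The charts cover the connected dense set $\mathbb R^n\setminus S$, and $K$ is closed. Hence $K=\mathbb R^n$. ∎

## 6. Proofs of Theorems 3 and 1

*Proof of Theorem 3.* By Proposition 4.2, the unitary $T$ of (3.3) exists. We show that it is a change of variables.

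Let $X=X_1\sqcup X_2$ be two copies of $\mathbb R^n$, carrying the two media. Call a Borel set $E=E_1\sqcup E_2$ *matched* if $TL^2(E_1)=L^2(E_2)$, or equivalently $T1_{E_1}=1_{E_2}T$. The matched sets form a $\sigma$-algebra. Let $\mathcal C$ be the set of continuous real functions on $X$ that are measurable for it. If both parts of $E$ are nonempty, let $d_E$ be the function on $X$ whose restriction to $X_j$ is the distance to $E_j$ in the $j$th medium.

If $U$ is nonempty, open and matched, then both its parts are nonempty. By (4.2) and (3.3), all the sets $\{d_U<R\}$ are matched. Hence
$$d_U\in\mathcal C.\tag{6.1}$$
For $p\in W$, the two copies of a small ball centred at $p$ form a matched set. Shrinking the ball shows that $\mathcal C$ contains the distance $d_p$ to the two copies of $p$.

Call two points of $X$ equivalent if no function in $\mathcal C$ separates them. For $p\in W$, the two copies of $p$ form one class.

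Let $Q$ be any class, and fix $p\in W$. By the Lindelöf property there are countably many $f_k\in\mathcal C$ whose common zero set is $Q$. Let $c$ be the value of $d_p$ on $Q$. Then
$$f=|d_p-c|+\sum_k2^{-k}\min(|f_k|,1)$$
belongs to $\mathcal C$, is proper, and has zero set $Q$. The sets $U_\varepsilon=\{f<\varepsilon\}$ are nonempty, open and matched, so they meet both $X_1$ and $X_2$. By properness, both parts of $Q$ are nonempty and compact, and $d_{U_\varepsilon}\to d_Q$ uniformly. By (6.1), $d_Q\in\mathcal C$. So $d_Q$ is constant on every class.

The classes thus induce an equidistant partition of each $X_j$, in which the points of $W$ are singletons. By Proposition 5.1, every class has the form $\{x\}\sqcup\{\Phi(x)\}$. The bijection $\Phi$ is the identity on $W$. It is an isometry between the two distances, since each $d_Q$ is constant on classes. In particular it is bi-Lipschitz.

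The sets $\{d_Q<r\}$ are matched, and metric balls generate the Borel sets. So $T1_E=1_{\Phi(E)}T$ for every Borel set $E\subset\mathbb R^n$. Consequently
$$Tu=\omega\cdot(u\circ\Phi^{-1}),$$
where $\omega$ is defined consistently by $\omega=T1_B$ on $\Phi(B)$ for balls $B$. Unitarity shows that $\omega$ is bounded, and (3.3) gives $\omega=1$ on $W$.

By (3.3), $T$ maps $H^1$ onto $H^1$ and preserves $\mathcal E$. Applying $T$ to cutoff functions shows that $\omega\in H^1_{\rm loc}$. Given $\psi\in C_c^\infty$, choose $\chi\in C_c^\infty$ equal to $1$ near $\Phi^{-1}(\operatorname{supp}\psi)$. Then
$$\mathcal E_2(\omega,\psi)=\mathcal E_2(T\chi,\psi)=\mathcal E_1(\chi,T^{-1}\psi)=0 .$$
So $\omega-1$ is a time-independent wave that vanishes on $W$. By Proposition 4.2, $\omega=1$.

Thus $Tu=u\circ\Phi^{-1}$. Unitarity gives the formula for $\rho_2$ in (1.1). Preservation of $\mathcal E$ gives the formula for $A_2$, because a symmetric matrix field is determined by its form: test with $e^{\pm ik\xi\cdot x}\psi$ and let $k\to\infty$. ∎

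*Proof of Theorem 1.* If $\Lambda_1=\Lambda_2$, apply Theorem 2, the proof of Theorem 3, and Proposition 3.4.

Conversely, assume $s_1=s_2$, (1.1) and (1.2). The map $u\mapsto u\circ\Phi^{-1}$ is unitary and intertwines $L_1$ and $L_2$. It preserves compactly supported Lipschitz functions, so it maps $\widetilde H^s(\Omega_1)$ onto $\widetilde H^s(\Omega_2)$. It also carries $\mathcal B_1$ to $\mathcal B_2$ and fixes $C_c^\infty(W)$. Hence $\Lambda_1=\Lambda_2$.

In the scalar case, (1.1) says that $|\det D\Phi|=1$ and that $D\Phi D\Phi^\top$ is a scalar matrix. So $D\Phi$ is orthogonal a.e. Then $\Phi$ and $\Phi^{-1}$ are both $1$-Lipschitz, and $\Phi$ is a Euclidean isometry. Since it fixes $W$ pointwise, it is the identity. ∎

## 7. Known exterior and rougher coefficients

**Lemma 7.1.** *Suppose two media agree and are locally Lipschitz on a connected open set $O$. If $v_1,v_2\in L^2$ and $v_1\sim v_2$ on a nonempty open set $W'\subset O$, then $v_1\sim v_2$ on $O$.*

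*Proof.* The function $w(t)=\int_0^t(\cos(r\sqrt{L_1})v_1-\cos(r\sqrt{L_2})v_2)\,dr$ is a wave on $\mathbb R\times O$ that vanishes on $\mathbb R\times W'$. Lemma 4.1 gives $\tau(x)\ge R-\kappa\ell$ whenever $x$ is joined to $W'$ by a path of length $\ell$ in $O$. Letting $R\to\infty$ gives $w=0$ on $\mathbb R\times O$. Uniqueness of the cosine transform of a measure finishes the proof. ∎

Let such a set $O$ contain $W$. There are two consequences.

First, (H) on $W$ implies (H) on $O$: apply the lemma, then the symmetry of $F(L_j)$, then the lemma again. If $T$ exists, then $Tu=u$ on $O$ for $u=F(L_1)\phi$ with $\phi\in L^2(W)$, and hence for all $u$. By unitarity, $T$ is the identity on $L^2(O)$. In particular, $\Phi$ is the identity on $O$ in Theorem 1.

Second, suppose $s_1=s_2$ and $O$ is disjoint from both $\Omega_j$. Then it suffices to know $\mathcal E^s(u_f,g)$ for $f\in C_c^\infty(W)$ and $g\in C_c^\infty(W')$, where $W'\subset O$ is any nonempty open set, possibly disjoint from $W$. Indeed, Lemmas 3.3 and 7.1 give $u_f^1\sim u_f^2$ on $O$. Integrating $\lambda^s$ against the spectral measures gives $\Lambda_1=\Lambda_2$ on $W$.

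### Proof of Theorem 4(a)

Let $z>0$, and let $u_1\in H^1(B)$ solve $(L_1+z)u_1=0$ in $B$. Choose $\chi\in C_c^\infty(B)$ equal to $1$ near $\mathbb R^n\setminus O$. Then $\phi=(L_1+z)(\chi u_1)$ belongs to $C_c^\infty(O)$. By Theorem 2 and the first consequence above, $(L_2+z)^{-1}\phi=\chi u_1$ on $O$. Hence
$$u_2=(L_2+z)^{-1}\phi+(1-\chi)u_1$$
solves $(L_2+z)u_2=0$ in $B$ and equals $u_1$ near $\partial B$. So $N_1(z)=N_2(z)$. The case $z=0$ follows by continuity. ∎

For (b) and (c) we need a criterion for cyclicity in the setting of Theorem 4.

**Lemma 7.2.** *If $L_j$ has no compactly supported eigenfunction, then every nonempty open set $W'\subset O$ is cyclic for $L_j$.*

*Proof.* The orthogonal complement of the span of the functions $F(L_j)\phi$, $\phi\in L^2(W')$, reduces $L_j$. By Lemma 7.1, applied with equal media and $v_2=0$, its elements vanish on $O$. By Rellich's theorem, $(L_j+1)^{-1}$ is compact on this subspace. If the subspace were nonzero, it would therefore contain a compactly supported eigenfunction. ∎

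### Proof of Theorem 4(b)

We use two published results for bounded measurable uniformly elliptic coefficients in the plane.

- A solution of $-\operatorname{div}A\nabla u=\lambda\rho u$ on a connected open set that vanishes on a nonempty open subset is zero [Al].
- If symmetric conductivities $A_1,A_2$ on a disc have the same DN map, then $A_2=\Phi_*A_1$ for a quasiconformal self-map $\Phi$ of the disc equal to the identity on the boundary [ALP]. Here $\Phi_*$ is given by the first formula in (1.1).

By the first result and Lemma 7.2, $T$ exists. By the second and part (a) with $z=0$, we have $A_2=\Phi_*A_1$. Extend $\Phi$ by the identity outside $B$.

To identify the densities, let $h_j$ solve $\operatorname{div}A_j\nabla h_j=\rho_jh_j$ in $B$, with $h_j=1$ on $\partial B$. The maximum principle, Harnack's inequality and continuity up to the boundary give $0<c\le h_j\le1$. Let $v\in H^1(B)\cap L^\infty$ be real, with smooth trace $g$. Testing the equation for $h_j$ with $h_jv^2$ gives
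$$\int_Bh_j^2A_j\nabla v\cdot\nabla v=\int_B\big(A_j\nabla(h_jv)\cdot\nabla(h_jv)+\rho_j(h_jv)^2\big)-\langle N_j(1)1,g^2\rangle .$$
Multiplication by $h_j$ permutes the bounded $H^1$ functions with trace $g$, and the minimizers of both energies are bounded. So the DN form of the conductivity $h_j^2A_j$ is
$$\langle N_j(1)g,g\rangle-\langle N_j(1)1,g^2\rangle .$$
By (a), this does not depend on $j$. Hence $h_2^2A_2=\Phi'_*(h_1^2A_1)$ for a second quasiconformal map $\Phi'$ equal to the identity outside $B$.

The map $\Theta=(\Phi')^{-1}\circ\Phi$ sends $A_1$ to a scalar multiple of $A_1$. In isothermal coordinates for $A_1$, given by the measurable Riemann mapping theorem, $\Theta$ is a conformal automorphism of $\mathbb C$. It is the identity on an open set, hence everywhere. So $\Phi'=\Phi$ and $h_2\circ\Phi=h_1$.

For $\psi\in C_c^\infty(B)$, the quasiconformal change of variables gives
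$$\int\rho_2h_2\psi=-\int A_2\nabla h_2\cdot\nabla\psi=-\int A_1\nabla h_1\cdot\nabla(\psi\circ\Phi)=\int\rho_1h_1\,(\psi\circ\Phi).$$
Thus $|\det D\Phi|=\rho_1/(\rho_2\circ\Phi)$, and (1.1) holds. A quasiconformal map of the plane whose Jacobian is bounded above and below is bi-Lipschitz.

The unitary $u\mapsto u\circ\Phi^{-1}$ intertwines $L_1$ and $L_2$ and is the identity on $L^2(\mathbb R^2\setminus\overline B)$. The same is true of $T$. Since $\mathbb R^2\setminus\overline B$ is cyclic, the two unitaries coincide. So $\Phi$ is the identity on $O$, and Proposition 3.4 gives (1.2). The scalar case follows as in Theorem 1. ∎

### Proof of Theorem 4(c)

The local DN map determines a uniformly elliptic scalar conductivity in $W^{1,n}$. This is proved in [Ha] for $n=3,4$ and in [CJLT1] for $n\ge5$. By (a), $\sigma_1=\sigma_2=:\sigma$.

A compactly supported eigenfunction $u$ would satisfy
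$$\Delta u=-\sigma^{-1}(\nabla\sigma\cdot\nabla u+\lambda u)\in L^{2n/(n+2)},$$
and so would belong to $W^{2,2n/(n+2)}$. Wolff's theorem [Wo] states that a function in $W^{2,2n/(n+2)}_{\rm loc}(\mathbb R^n)$ is zero if it vanishes on a nonempty open set and satisfies $|\Delta u|\le V_0|u|+V_1|\nabla u|$ with $V_0\in L^{n/2}_{\rm loc}$ and $V_1\in L^n_{\rm loc}$. So there is no such eigenfunction. By Lemma 7.2, $W$ is cyclic, and $T$ is the identity. Proposition 3.4 finishes the proof. ∎

## Appendix. Proof of Theorem T

We follow Tataru's method [Ta] (see also [LL]), differentiating the coefficients only once.

Write $X=(t,x)$ and assume $(t_0,x_0)=0$, $\Psi(0)=0$, and $w$ real. Put $g=\operatorname{diag}(-1,a)$ and $p(\xi)=g\xi\cdot\xi$. The equation is $Pw=0$, where
$$P=\partial_ig^{ij}\partial_j+(a\nabla\log\rho)\cdot\nabla_x .$$
Let $N=d\Psi(0)$, and suppose for contradiction that $p_0=g(0)N\cdot N\ne0$.

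For a large $\lambda$, let $\varphi$ be the second-order Taylor polynomial at $0$ of $(e^{\lambda\Psi}-1)/\lambda-2|X|^2$. Then $\varphi\le-|X|^2$ on $\operatorname{supp}w$ near $0$, and $\varphi''=\lambda N\otimes N+O(1)$. Norms and inner products below are those of $L^2(dX)$.

**A weighted estimate.** Put $Y=g^{ij}(\partial_j\varphi)\partial_i$, $Z=\partial_ig^{ij}\partial_j+k^2p(d\varphi)$, and $\|v\|_k^2=\|dv\|^2+k^2\|v\|^2$. On $|X|<\lambda^{-2}$ we have, uniformly in $\lambda$,
$$\partial_iY^l=\lambda(\partial_i\varphi)Y^l+O(1),\qquad p(d\varphi)=p_0+O(\lambda^{-1}),\qquad Y\big(p(d\varphi)\big)=2\lambda p_0^2+O(1).$$
For smooth real $v$ supported in this ball, integration by parts gives
$$\begin{aligned}-2\langle Zv,Yv\rangle&=\int2g^{ij}\partial_jv\,(\partial_iY^l)\partial_lv-\partial_l(Y^lg^{ij})\partial_iv\,\partial_jv+k^2\operatorname{div}\big(p(d\varphi)Y\big)v^2\\&=\lambda\int\big(2(Yv)^2-p_0\,p(dv)+3p_0^2k^2v^2\big)+O(\|v\|_k^2)\\&\ge2\lambda p_0^2k^2\|v\|^2+\lambda p_0\langle Zv,v\rangle-C\|v\|_k^2 .\end{aligned}$$
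The last line uses $\langle Zv,v\rangle=\int(k^2p(d\varphi)v^2-p(dv))$. The same identity and the ellipticity of $a$ give
$$\|v\|_k^2\le C\big(k^2\|v\|^2+\|v_t\|^2+|\langle Zv,v\rangle|\big).$$
Both constants $C$ are independent of $\lambda$. Fixing $\lambda$ large, we obtain
$$\|v\|_k^2\le-2\langle Zv,Yv\rangle+C'\big(|\langle Zv,v\rangle|+\|v_t\|^2\big).$$
Multiply by $2k$ and use $2kC'|\langle Zv,v\rangle|\le\|Zv\|^2+C'^2k^2\|v\|^2$. The function $P_kv:=e^{k\varphi}P(e^{-k\varphi}v)$ differs from $Zv-2kYv$ by $O(\|v\|_k)$ in norm. Hence, for large $k$,
$$k^3\|v\|^2\le C\|P_kv\|^2+Ck\|v_t\|^2 .\tag{A.1}$$
This extends to $H^2$ functions with compact support in the ball.

**Gaussian smoothing in time.** Fix $r$ so small that (A.1) and the bound for $\varphi$ on $\operatorname{supp}w$ hold on $B(0,5r)$. Let $u=\chi w$, where $\chi\in C_c^\infty(B(0,2r))$ equals $1$ on $B(0,r)$. Then $Pu\in L^2$ is supported in $\{\varphi\le-r^2\}$.

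Let $G_\varepsilon$ be convolution in $t$ with $(k/2\pi\varepsilon)^{1/2}e^{-kt^2/2\varepsilon}$. Its Fourier multiplier is $e^{-\varepsilon\xi_t^2/2k}$, and it commutes with $P$. Put
$$m=1-\varepsilon\varphi_{tt},\qquad\theta=t-\varepsilon\varphi_t,\qquad\varphi_\varepsilon=\varphi+\frac{\varepsilon\varphi_t^2}{2m}.$$
Completing the square gives, for compactly supported $f\in L^2$,
$$e^{k\varphi}G_\varepsilon f=\sqrt m\,\big(G_{\varepsilon m}(e^{k\varphi_\varepsilon}f)\big)(\theta,x).\tag{A.2}$$
Since $\theta_t=m$, the substitution $h\mapsto\sqrt m\,h(\theta,x)$ is an isometry of $L^2$.

Fix $\varepsilon$ so small that $\frac12\le m\le2$, that $\varphi_\varepsilon\le-r^2/2$ on $\operatorname{supp}Pu$, and that $|\theta|\ge5r/2$ when $|t|\ge3r$ and $|x|\le2r$. Put $M=\max_{\operatorname{supp}u}\varphi_\varepsilon$. Then $M\ge0$, because $0\in\operatorname{supp}u$. Call a quantity *negligible* if it is $O(e^{(M-c)k})$ for some $c>0$.

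Let $V=e^{k\varphi}G_\varepsilon u$. By (A.2), $\|P_kV\|=\|e^{k\varphi}G_\varepsilon Pu\|$ is negligible. By the decay of the Gaussian, so are the norms of $V$ and $V_t$ on $\{|t|\ge3r\}$. For any fixed $\eta>0$, splitting the frequencies at $|\xi_t|=\eta k$ in (A.2) gives
$$\|V_t\|\le2\eta k\|V\|+\text{negligible}.$$
Let $\zeta\in C_c^\infty(-4r,4r)$ equal $1$ on $[-3r,3r]$. Then $v=\zeta(t)V$ belongs to $H^2$, by smoothness in $t$ and elliptic regularity in $x$. Apply (A.1) to $v$ and choose $\eta$ small enough to absorb the last term. We find that
$$\|G_{\varepsilon m}(e^{k\varphi_\varepsilon}u)\|=\|V\|=O(e^{(M-c)k})\qquad\text{for some }c>0 .$$

**Conclusion.** Let $f\in L^2$ have bounded time frequencies. Then $G_{\varepsilon m}^{-1}f$ is bounded in $L^2$ as $k\to\infty$, so
$$\int e^{k\varphi_\varepsilon}uf\,dX=O(e^{(M-c)k}).$$
The left side is the Laplace transform of the compactly supported measure $(\varphi_\varepsilon)_*(uf\,dX)$. By the Phragmén–Lindelöf and Paley–Wiener theorems, this measure is supported in $(-\infty,M-c]$. Such functions $f$ are dense, so $u=0$ on $\{\varphi_\varepsilon>M-c\}$. This contradicts the definition of $M$. ∎
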